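\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand*{\HH}{\mathcal{H}}
\newcommand*{\KK}{\mathcal{K}}
\newcommand*{\GG}{\mathcal{G}}
\newcommand*{\CC}{\mathcal{C}}
\newcommand*{\RR}{\mathcal{R}}
\newcommand*{\N}{\mathbb{N}}
\newcommand*{\F}{\mathbb{F}_2}
\newcommand*{\kc}{\mathsf{c}}
\newcommand*{\kf}{\mathsf{f}}
\newcommand*{\kt}{\mathsf{t}}
\newcommand*{\kh}{\mathsf{h}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Qut}{Qut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rel}{rel}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Quantum isomorphism of countable graphs}
\author{Claude}
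\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that quantum isomorphism of countable graphs is a complete analytic equivalence relation. It is therefore strictly more complicated than classical isomorphism, and no classification by countable structures can replace the Man\v{c}inska--Roberson theorem in this setting. The same holds for finite dimensional and for tracial quantum isomorphism.

We also show that, unlike in the finite case, quantum isomorphic graphs need not be tracially quantum isomorphic, and that there are graphs with quantum symmetry all of whose tracial quantum automorphisms are trivial.
\end{abstract}

\maketitle

\section{Introduction}

Two graphs are quantum isomorphic if their adjacency matrices are intertwined by a magic unitary, that is, by a matrix of projections on a Hilbert space whose rows and columns sum to one. For finite graphs this notion arose from non-local games \cite{AMRSSV}, and it was linked in \cite{LMR} with the quantum automorphism groups of Wang, Bichon and Banica \cite{Wang}, \cite{Bichon}, \cite{Banica}. Two theorems govern the finite theory. The first says that a quantum isomorphism, if one exists, can be found inside a von Neumann algebra with a tracial state \cite{LMR}, \cite{BCEHPSW}. The second, due to Man\v{c}inska and Roberson \cite{MR}, provides a complete combinatorial invariant: two finite graphs are quantum isomorphic iff they receive the same number of homomorphisms from each planar graph.

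Infinite magic unitaries were considered by Goswami and Skalski \cite{GS}. Voigt \cite{Voigt} used them to define quantum automorphisms of arbitrary graphs, and raised the problem of understanding what is peculiar to the infinite case. For connected locally finite graphs, Rollier and Vaes \cite{RV} have shown that much of the finite theory survives, including a version of the Man\v{c}inska--Roberson theorem. Outside this class the results known to us concern particular graphs and constructions, such as those in \cite{Voigt} and Ismaeel's theorem that the Rado graph has no quantum symmetry \cite{Ismaeel}. This leaves the basic question whether countable graphs can be classified up to quantum isomorphism by combinatorial invariants of any sort. For classical isomorphism there is a well known answer. Homomorphism counts no longer suffice, but by Scott's theorem each countable graph is determined by one sentence of the infinitary logic $L_{\omega_1\omega}$, obtained from a transfinite form of the back and forth method.

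We show that for quantum isomorphism the answer is as negative as it could be. Our main result, Theorem \ref{main}, is that \emph{quantum isomorphism of countable graphs is a complete analytic equivalence relation}. In other words, every classification problem given by an analytic equivalence relation can be translated in a Borel way into the problem of classifying graphs up to quantum isomorphism. For example, one can assign graphs to separable Banach spaces so that two spaces are isomorphic iff their graphs are quantum isomorphic. It follows that quantum isomorphism is not Borel reducible to isomorphism of countable structures, or to the orbit relation of any Polish group action. There is even a single graph whose quantum isomorphism class is not Borel, and so cannot be described by any sentence of $L_{\omega_1\omega}$.

The theorem holds equally if one admits only finite dimensional magic unitaries, which are the ones making up Voigt's discrete quantum group $\Sym^+(\N)$, or only those generating a tracial von Neumann algebra. Together with classical isomorphism we have a chain of four relations, and each of the three quantum relations is complete already on a family of graphs which are pairwise inequivalent under the preceding one. The first two inclusions in this chain are known to be strict for finite graphs \cite{AMRSSV}, \cite{Slofstra2}. Strictness of the third means that the theorem on the existence of traces fails for countable graphs as well.

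There is a parallel result for quantum automorphisms. Van Dobben de Bruyn, Roberson and Schmidt \cite{DRS} found finite graphs with quantum symmetry and no nontrivial automorphisms. More recently, van Dobben de Bruyn and Slofstra \cite{DS} proved that quantum symmetry of finite graphs is undecidable, and that a finite graph can have nontrivial quantum automorphisms without having finite dimensional ones. In Theorem \ref{symmetry} we obtain countable graphs whose quantum symmetry is invisible to all tracial von Neumann algebras, which cannot happen for finite graphs. We deduce that having quantum symmetry is a complete analytic property.

Our method is to study operator solutions of linear systems over $\F$, in the sense of \cite{CM}, \cite{CLS}, but to allow infinitely many variables in one equation. Two tools are taken from the finite theory. One is the passage from linear systems to graphs, which goes back to \cite{CFI} and was developed in the quantum setting in \cite{AMRSSV}, \cite{RS}, \cite{DRS}. The other is Slofstra's encoding of conjugacy relations by linear equations \cite{Slofstra1}. The new feature is that an infinite equation contains a convergence condition. We play such conditions off against a paradoxical decomposition and an averaging estimate in wreath products, and prove that the sets of right hand sides for which a system is solvable are exactly the analytic subgroups of $\F^\N$.

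The sections are arranged as follows. Section \ref{secprelim} contains the definitions and some background from descriptive set theory. Infinite linear systems are introduced in section \ref{seclinear} and turned into graphs in section \ref{secgraphs}. In section \ref{sectraces} we construct a system which has operator solutions but no tracial ones. Section \ref{secsubgroups}, on analytic subgroups, is the core of the argument. The main theorem and its consequences are derived in section \ref{secmain}, and section \ref{secaut} treats quantum automorphisms.

A few conventions are used throughout. We write $\N=\{1,2,\dots\}$, and $1_F$ is the characteristic function of a set $F$, with values in the field $\F$. An \emph{involution} is a self-adjoint unitary operator. Graphs are countable, simple and undirected, and infinite sums of operators converge strongly.

\section{Preliminaries} \label{secprelim}

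This section fixes the notions of quantum isomorphism which we compare, and the language in which they are compared. Our references for descriptive set theory are \cite{Kechris} and \cite{Gao}.

For vertices $\alpha,\alpha'$ of a graph, $\rel(\alpha,\alpha')$ records whether they are equal, adjacent, or neither. The following is the version for two graphs of the definition in section 7 of \cite{Voigt}, see also \cite{RV}.

\begin{definition}
A quantum isomorphism from a graph $X$ to a graph $Y$ is a family $u=(u_{\alpha\beta})_{\alpha\in V_X,\beta\in V_Y}$ of projections on a nonzero Hilbert space such that
$$
\sum_{\beta'\in V_Y}u_{\alpha\beta'}=1=\sum_{\alpha'\in V_X}u_{\alpha'\beta}
$$
for all $\alpha,\beta$, and $u_{\alpha\beta}u_{\alpha'\beta'}=0$ whenever $\rel(\alpha,\alpha')\neq\rel(\beta,\beta')$.
\end{definition}

If $X=Y$ then $u$ is a \emph{quantum automorphism}, and it is \emph{trivial} if $u_{\alpha\beta}=\delta_{\alpha\beta}1$ for all $\alpha,\beta$. A graph has \emph{quantum symmetry} if it admits a quantum automorphism with two noncommuting entries.

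We distinguish four kinds of families of operators on a nonzero Hilbert space $\HH$. A family is
\begin{itemize}
\item of kind $\kc$, or \emph{classical}, if $\dim\HH=1$,
\item of kind $\kf$, or \emph{finite dimensional}, if $\dim\HH<\infty$,
\item of kind $\kt$, or \emph{tracial}, if the von Neumann algebra it generates has a faithful normal tracial state,
\item of kind $\kh$ without any condition.
\end{itemize}
Each condition implies the next. For $\kappa\in\{\kf,\kt,\kh\}$ we let $\kappa^-$ be the kind preceding $\kappa$ in this list. We write $X\cong_\kappa Y$ if there is a quantum isomorphism of kind $\kappa$ from $X$ to $Y$. Thus $\cong_\kc$ is isomorphism and $\cong_\kh$ is quantum isomorphism. For finite graphs, $\cong_\kf$ and $\cong_\kt$ are the relations denoted $\cong_q$ and $\cong_{qc}$ in \cite{AMRSSV}.

The graphs with vertex set $\N$ form a closed subset $\GG$ of $\{0,1\}^{\N\times\N}$. A subset of a Polish space is \emph{analytic} if it is a continuous image of a Borel subset of a Polish space. An analytic set is a \emph{complete analytic set} if every analytic subset of the Cantor space is its preimage under some continuous map. Such a set is not Borel.

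An equivalence relation $R$ on a Polish space is \emph{Borel reducible} to another such relation $R'$ if there is a Borel map $f$ with $a\mathrel{R}b\Leftrightarrow f(a)\mathrel{R'}f(b)$. Two relations are \emph{bireducible} if each is Borel reducible to the other. An analytic equivalence relation is a \emph{complete analytic equivalence relation} if every analytic equivalence relation is Borel reducible to it \cite{LR}. It is enough to test this on relations on the Cantor space, into which every Polish space admits a Borel injection. The condition is much stronger than being a complete analytic set of pairs. Isomorphism of graphs has the latter property \cite{FS}, but not the former, since its classes are Borel.

\begin{lemma} \label{analytic}
For each kind $\kappa$, the relation $\cong_\kappa$ is an analytic equivalence relation on $\GG$.
\end{lemma}

\begin{proof}
Reflexivity is clear, and symmetry follows by transposing $u$. If $u$ goes from $X$ to $Y$ and $u'$ from $Y$ to $Z$, then the projections $\sum_\beta u_{\alpha\beta}\otimes u'_{\beta\gamma}$ form a quantum isomorphism from $X$ to $Z$. It is of kind $\kappa$ if $u$ and $u'$ are.

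Let $\HH$ be one of the spaces $\mathbb{C}^n$ or $\ell^2(\N)$. The projections on $\HH$ form a Polish space in the strong topology. The set of triples $(X,Y,u)$ such that $u$ is a quantum isomorphism from $X$ to $Y$ on $\HH$ is Borel, because the countably many defining conditions can be tested on basis vectors. Its projection to $\GG\times\GG$ is analytic. Taking unions over $\HH$ settles the kinds $\kc,\kf$ and $\kh$, since any quantum isomorphism can be restricted to a cyclic subspace, which is separable.

For the kind $\kt$, fix a unit vector $\xi$ in each $\HH$, and add the closed condition that its vector state is tracial on the algebra generated by the entries of $u$. Every tracial quantum isomorphism gives rise to one of this form by the GNS construction. Conversely, restricting such a $u$ to the cyclic subspace of $\xi$ gives a tracial quantum isomorphism, since a cyclic trace vector is separating.
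\end{proof}

\section{Infinite linear systems} \label{seclinear}

In this section we define operator solutions for linear equations with infinitely many terms. Classically an infinite sum in $\F$ makes sense if almost all terms vanish. We use the following operator version of this condition, in multiplicative notation.

\begin{definition}
Let $(x_v)_{v\in S}$ be a countable family of involutions on $\HH$. For a finite set $F\subset S$ let $P_F$ be the projection onto
$$
\HH_F=\{\xi\in\HH\mid x_v\xi=(-1)^{1_F(v)}\xi\text{ for all }v\in S\}.
$$
The family is multipliable if $\sum_F P_F=1$. Its product is then the involution
$$
\prod_{v\in S}x_v=\sum_F(-1)^{|F|}P_F.
$$
\end{definition}

The spaces $\HH_F$ are always pairwise orthogonal, and the $P_F$ lie in the von Neumann algebra generated by the family. The members of a multipliable family commute. For a finite family this is the only condition, and the product is the usual one. A multipliable sequence converges strongly to $1$, since each $\HH_F$ is fixed by almost all of its terms. In the other direction there is a Borel--Cantelli criterion.

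\begin{lemma} \label{borelcantelli}
Let $(x_m)_{m\in\N}$ be commuting involutions with $\sum_m\|x_m\xi-\xi\|^2<\infty$ for all $\xi$ in a total subset of $\HH$. Then $(x_m)$ is multipliable.
\end{lemma}

\begin{proof}
The projection $P_n=\sum_{F\subset\{1,\dots,n\}}P_F$ has as its range the vectors fixed by all $x_m$ with $m>n$. By commutativity, $\|\xi-P_n\xi\|^2\leq\frac14\sum_{m>n}\|x_m\xi-\xi\|^2$. Hence $P_n\to1$ strongly.
\end{proof}

\begin{definition}
A linear system $M$ consists of a countable set $V$ of variables, a countable set $E$ of equations, and a nonempty subset $S_e\subset V$ for each $e\in E$. For $b\in\F^E$, a solution of $(M,b)$ is a family $(x_v)_{v\in V}$ of involutions on a nonzero Hilbert space such that for every $e\in E$ the family $(x_v)_{v\in S_e}$ is multipliable and
$$
\prod_{v\in S_e}x_v=(-1)^{b_e}.
$$
\end{definition}

We shall describe systems by listing relations between involutions. The following three requirements can be expressed by homogeneous equations, meaning equations with $b_e=0$. First, for $w\notin S$, the equation with support $S\cup\{w\}$ says precisely that $(x_v)_{v\in S}$ is multipliable with product $x_w$. Secondly, by taking $w$ to be a new variable we can require a family to be multipliable without prescribing its product. Thirdly, if $L$ is a countable vector space over $\F$, then the equations $x_0=1$ and $x_fx_gx_{f+g}=1$, for distinct nonzero $f,g\in L$, say that $f\mapsto x_f$ is a unitary representation of $L$.

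We also need \emph{conjugacy relations} $axa=y$ between three variables, where $x$ and $y$ are forced to commute by the linear equations. These can be eliminated by a device of Slofstra \cite{Slofstra1}, which we reproduce.

\begin{lemma} \label{conjugacy}
Suppose that a linear system and a countable set of conjugacy relations are given. One can replace the conjugacy relations by new variables and homogeneous equations in such a way that the following holds, for every right hand side.
\begin{itemize}
\item[(a)] Every solution of the new system restricts to a solution of the original equations and conjugacy relations.
\item[(b)] If $(x_v)$ satisfies the original equations and conjugacy relations in a von Neumann algebra $N$, then $(x_v\otimes1)$ extends to a solution of the new system in $N\otimes M_2(\mathbb{C})$.
\end{itemize}
\end{lemma}

\begin{proof}
For each relation $axa=y$ add variables $t_1,\dots,t_7$ and the six equations
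$$
at_1t_2=xt_2t_3=t_3t_4t_5=at_5t_6=yt_6t_7=t_1t_4t_7=1.
$$
In any solution we have $axay=(t_1t_2)(t_2t_3)(t_5t_6)(t_6t_7)=t_1t_3t_5t_7=t_1t_4t_7=1$, which proves (a). For (b) put
\begin{gather*}
t_1=\begin{pmatrix}0&a\\a&0\end{pmatrix},\quad
t_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
t_3=\begin{pmatrix}0&x\\x&0\end{pmatrix},\quad
t_4=\begin{pmatrix}0&xa\\ax&0\end{pmatrix},\\
t_5=\begin{pmatrix}xax&0\\0&a\end{pmatrix},\quad
t_6=\begin{pmatrix}xy&0\\0&1\end{pmatrix},\quad
t_7=\begin{pmatrix}x&0\\0&y\end{pmatrix}.
\end{gather*}
Since $axa=y$ and $xy=yx$, these are involutions satisfying the six identities. Three involutions with product $1$ commute, so they are multipliable.
\end{proof}

Restriction as in (a) preserves all four kinds, and extension as in (b) preserves the kinds $\kf,\kt$ and $\kh$.

\section{Graphs associated with linear systems} \label{secgraphs}

We now convert solutions into quantum isomorphisms. The graphs below are infinite versions of those of Cai, F\"urer and Immerman \cite{CFI}, with a rigid frame taking the place of a vertex colouring. For the quantum theory of such graphs in the finite case see \cite{AMRSSV}, \cite{RS}, \cite{DRS}.

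Let $M$ be a linear system, and fix an injection $c:V\sqcup E\to\N$. For $b\in\F^E$ the graph $X(M,b)$ has the following vertices:
\begin{itemize}
\item frame vertices $\ell,w_0,w_1,w_2,\dots$,
\item for each $v\in V$, a fibre consisting of the two vertices $(v,i)$ with $i\in\F$,
\item for each $e\in E$, a fibre consisting of the vertices $(e,F)$, where $F\subset S_e$ is finite and $|F|\equiv b_e\bmod 2$.
\end{itemize}
Its edges are as follows:
\begin{itemize}
\item $\ell$ is joined to $w_0$, and $w_n$ is joined to $w_0$ and $w_{n+1}$ for $n\geq1$,
\item for $j\in V\sqcup E$, the vertex $w_{c(j)}$ is joined to every vertex in the fibre over $j$,
\item $(v,0)$ is joined to $(v,1)$,
\item $(e,F)$ is joined to $(v,1_F(v))$ for every $v\in S_e$.
\end{itemize}
Every vertex is within distance two of $w_0$, so $X(M,b)$ is connected of diameter at most four.

Choose $v_e\in S_e$ for each $e$, and rename $(e,F)$ as $(e,F\triangle\{v_e\})$ whenever $b_e=1$. Then all the graphs $X(M,b)$ have the same vertex set, which we identify with $\N$, and adjacency of two given vertices depends on at most one coordinate of $b$. In this way $b\mapsto X(M,b)$ becomes a continuous map $\F^E\to\GG$. In formulas we keep the original names of the vertices.

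Let $u$ be a quantum isomorphism from $X$ to $Y$. We say that $A\subset V_X$ and $B\subset V_Y$ \emph{correspond} if $u_{\alpha\beta}\neq0$ implies that $\alpha\in A$ iff $\beta\in B$. Corresponding pairs are closed under Boolean operations.

\begin{lemma} \label{counting}
If $A$ and $B$ correspond and $u_{\alpha\beta}\neq0$, then the number of neighbours of $\alpha$ in $A$ equals the number of neighbours of $\beta$ in $B$, where the value $\infty$ is allowed.
\end{lemma}

\begin{proof}
Let $A'$ and $B'$ be these sets of neighbours, and let $\xi$ be a unit vector in the range of $u_{\alpha\beta}$. If exactly one of the statements $\alpha'\in A'$ and $\beta'\in B'$ holds, then $u_{\alpha'\beta'}\xi=0$. Hence
$$
|A'|=\sum_{\alpha'\in A'}\sum_{\beta'\in B'}\|u_{\alpha'\beta'}\xi\|^2=|B'|,
$$
as claimed.
\end{proof}

\begin{prop} \label{dictionary}
Let $b,b'\in\F^E$. The solutions of $(M,b+b')$ on $\HH$ are in bijection with the quantum isomorphisms from $X(M,b)$ to $X(M,b')$ on $\HH$. A solution and its quantum isomorphism generate the same von Neumann algebra. For $b=b'$, the solution $x_v=1$ gives the trivial quantum automorphism.
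\end{prop}

\begin{proof}
Let $(x_v)$ be a solution, and let $P^e_F$ be the projections associated with $(x_v)_{v\in S_e}$. Define
\begin{equation} \label{formula}
u_{(v,i),(v,i')}=\tfrac12\big(1+(-1)^{i+i'}x_v\big),\qquad u_{(e,F),(e,F')}=P^e_{F\triangle F'}.
\end{equation}
Put $u_{\alpha\alpha}=1$ for frame vertices $\alpha$, and let all other entries be zero. Rows and columns are partitions of unity, because $P^e_F=0$ unless $|F|\equiv b_e+b'_e$. Regard each frame vertex as a fibre of its own. Then adjacency of two distinct vertices depends only on their fibres, except for the fibres over $e$ and $v$ with $v\in S_e$. In that case the two projections in \eqref{formula} are orthogonal unless $1_F(v)+1_{F'}(v)=i+i'$. This equality says that $(e,F)$ is adjacent to $(v,i)$ iff $(e,F')$ is adjacent to $(v,i')$. So $u$ is a quantum isomorphism. It determines $(x_v)$ and generates the same von Neumann algebra.

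Conversely, let $u$ be any quantum isomorphism. In both graphs $\ell$ is the only vertex of degree one, $w_0$ is its only neighbour, and $W=\{w_1,w_2,\dots\}$ is the set of remaining neighbours of $w_0$. Further, $w_1$ is the only element of $W$ with exactly one neighbour in $W$, and $w_{n+1}$ is the only neighbour of $w_n$ in $W\setminus\{w_1,\dots,w_n\}$. Finally, the fibre over $j\in V\sqcup E$ is the set of neighbours of $w_{c(j)}$ outside the frame. Starting from the full vertex sets and applying Lemma \ref{counting} repeatedly, we find that each fibre of $X(M,b)$ corresponds to the fibre of $X(M,b')$ with the same name. Thus $u$ is block diagonal.

The block over $v$ is a $2\times2$ magic unitary, so it has the form \eqref{formula} for a unique involution $x_v$. Let $v\in S_e$. The vertex $(e,F)$ is adjacent to $(v,1_F(v))$, while $(e,F')$ is not adjacent to $(v,1_{F'}(v)+1)$. Therefore $x_v$ acts on the range of $u_{(e,F),(e,F')}$ as the scalar $(-1)^{1_F(v)+1_{F'}(v)}$. As $v\in S_e$ was arbitrary, we get
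$$
u_{(e,F),(e,F')}\leq P^e_{F\triangle F'}.
$$
For fixed $F$ the left hand sides sum to $1$, and the right hand sides are pairwise orthogonal. Hence equality holds, and $(x_v)_{v\in S_e}$ is multipliable with product $(-1)^{b_e+b'_e}$.
\end{proof}

\section{Quantum isomorphisms without traces} \label{sectraces}

In this section we write down relations which force an involution to be close to $1$ on every vector that is almost fixed by three other involutions. The estimate is uniform, so that the same three operators can control infinitely many involutions at once.

Let $\Lambda=\langle a_1,a_2,a_3\mid a_1^2=a_2^2=a_3^2=1\rangle$, and let $\lambda$ be its left regular representation.

\begin{definition} \label{defcontrol}
Involutions $s_1,s_2,s_3$ control an involution $x$ by means of a family of involutions $(y_g)_{g\in\Lambda}$ if this family is multipliable and
$$
\prod_{g\in\Lambda}y_g=x,\qquad s_jy_gs_j=y_{a_jg}\quad\text{for all }g\in\Lambda,\ j=1,2,3.
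$$
\end{definition}

These conditions consist of one homogeneous equation and countably many conjugacy relations. The next proof uses a paradoxical decomposition, in the manner of Murray and von Neumann's argument for free group factors \cite{MvN}.

\begin{lemma} \label{control}
Suppose that $s_1,s_2,s_3$ control $x$ by means of $(y_g)$.
\begin{itemize}
\item[(a)] For every unit vector $\xi$ we have $\|x\xi-\xi\|^2\leq8\sum_{j=1}^3\|s_j\xi-\xi\|$.
\item[(b)] If the family consisting of the $s_j$ and the $y_g$ is tracial, then $x=1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $P_F$ be the projections associated with $(y_g)$. Then $s_jP_Fs_j=P_{a_jF}$, and $p=\frac12(1-x)$ is the sum of the $P_F$ with $|F|$ odd. Let $B_j\subset\Lambda$ be the set of reduced words beginning with $a_j$, and put
$$
Q_j=\sum_{|F|\text{ odd}}\frac{|F\cap B_j|}{|F|}\,P_F.
$$
These are positive contractions. The sets $B_j$ are disjoint, so $Q_1+Q_2+Q_3\leq p$. Since $a_jB_j=\Lambda\setminus B_j$, we have $s_jQ_js_j=p-Q_j$. Therefore
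$$
\sum_{j=1}^3(s_jQ_js_j-Q_j)=3p-2\sum_{j=1}^3Q_j\geq p.
$$
Applying a faithful trace gives $p=0$, which is (b). Applying the vector state of $\xi$ gives $\|p\xi\|^2\leq2\sum_j\|s_j\xi-\xi\|$, which is (a).
\end{proof}

\begin{lemma} \label{dilation}
Let $q$ be a projection on $\HH$. The involutions
$$
s_j=q\otimes1+(1-q)\otimes\lambda(a_j),\qquad j=1,2,3,
$$
on $\HH\otimes\ell^2(\Lambda)$ control $x\otimes1$ for every involution $x$ on $\HH$ with $xq=q$.
\end{lemma}

\begin{proof}
Let $e_g$ be the projection onto $\mathbb{C}\delta_g$, and put $y_g=1+(x-1)\otimes e_g$. For this family, $P_\emptyset$ has range $\ker(x-1)\otimes\ell^2(\Lambda)$ and $P_{\{g\}}$ has range $\ker(x+1)\otimes\mathbb{C}\delta_g$. So it is multipliable with product $x\otimes1$. From $(x-1)q=0=q(x-1)$ we obtain $s_jy_gs_j=y_{a_jg}$.
\end{proof}

Let $M_0$ be the linear system obtained from the relations in Definition \ref{defcontrol} by Lemma \ref{conjugacy}. It already separates the last two notions of quantum isomorphism.

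\begin{prop} \label{notrace}
There are connected countable graphs which are quantum isomorphic but admit no tracial quantum isomorphism.
\end{prop}

\begin{proof}
Let $(M,b)$ consist of the homogeneous system $M_0$ and the additional equation $x=-1$. It has a solution by Lemma \ref{dilation}, applied with $\HH=\mathbb{C}$ and $q=0$, and Lemma \ref{conjugacy}. It has no tracial solution by Lemma \ref{control}. Now apply Proposition \ref{dictionary} to $X(M,0)$ and $X(M,b)$.
\end{proof}

\section{Analytic subgroups} \label{secsubgroups}

The aim of this section is to realise an arbitrary analytic subgroup of $\F^\N$ as the set of right hand sides for which a linear system is solvable. The main step is to find relations which force a finitely additive $\F$-valued measure on the Cantor space to be a finite sum of point masses, while permitting every point mass.

Let $\Omega=\{0,1\}^\N$, and let $\CC_n$ be its partition into the $2^n$ cylinders determined by the first $n$ coordinates. By a cylinder we mean an element of some $\CC_n$. The space $Z=C(\Omega,\F)$ of continuous functions is countable, and its dual $\hat Z=\Hom(Z,\F)$ is compact and metrisable. For $\mu\in\hat Z$ put
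$$
k_n(\mu)=|\{U\in\CC_n\mid\mu(1_U)=1\}|.
$$
A cylinder with $\mu(1_U)=1$ has exactly one half with the same property. So $k_n(\mu)$ is nondecreasing in $n$, and we denote its limit by $k(\mu)\leq\infty$. Suppose that $k=k(\mu)$ is finite. Then for large $n$ the cylinders counted by $k_n(\mu)$ form $k$ decreasing chains, which shrink to distinct points $\omega_1,\dots,\omega_k$, and
\begin{equation} \label{points}
\mu(z)=z(\omega_1)+\dots+z(\omega_k)\qquad\text{for all }z\in Z.
\end{equation}
In particular, $k(\mu)=0$ only for $\mu=0$.

Given a unitary representation $\pi$ of $Z$ and a state $\varphi$ on a $C^*$-algebra containing $\pi(Z)$, the \emph{spectral measure} of $\varphi$ is the probability measure $\nu$ on $\hat Z$ determined by
$$
\varphi(\pi(z))=\int(-1)^{\mu(z)}\,d\nu(\mu).
$$

For $m\in\N$ let $A_m=\F^m$, and consider the countable vector spaces
$$
L_m=C(\Omega\times A_m,\F),\qquad D_m=C(\Omega,A_m).
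$$
The group $D_m$ acts on $L_m$ by $(d\cdot f)(\omega,a)=f(\omega,a+d(\omega))$, and we put $G_m=L_m\rtimes D_m$. A unitary representation $\pi$ of $G_m$ amounts to representations of $L_m$ and $D_m$ satisfying the conjugacy relations
$$
\pi(d)\pi(f)\pi(d)=\pi(d\cdot f).
$$
We regard $Z$ as the space of functions in $L_m$ which do not depend on the second variable. It is central in $G_m$. Finally, let $f_m\in L_m$ be the characteristic function of $\Omega\times\{0\}$.

\begin{lemma} \label{averaging}
Let $\pi$ be a unitary representation of $G_m$, let $\varphi$ be a state on the $C^*$-algebra it generates, and let $\nu$ be the spectral measure of $\varphi$. Put $\theta=1-2^{1-m}$. Then
$$
\inf_{d\in D_m}\varphi(\pi(d\cdot f_m))\leq\int\theta^{k(\mu)}\,d\nu(\mu)\leq\nu(\{k<\infty\}),
$$
where $\theta^0=1$ and $\theta^\infty=0$.
\end{lemma}

\begin{proof}
Fix $n$. We work in the commutative $C^*$-algebra generated by $\pi(L_m)$. For $U\in\CC_n$ put
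$$
T_U=2^{-m}\sum_{a\in A_m}\pi(1_{U\times\{a\}}).
$$
The $2^m$ involutions in this sum have product $\pi(1_U)$. If an even number of signs have product $-1$ then both signs occur. For $2^m$ signs, their average then has modulus at most $\theta$. Hence
\begin{equation} \label{signs}
|T_U|\leq\tfrac12(1+\pi(1_U))+\tfrac{\theta}{2}(1-\pi(1_U)).
\end{equation}
If $d\in D_m$ takes a constant value $d_U$ on each $U\in\CC_n$, then $d\cdot f_m=\sum_U1_{U\times\{d_U\}}$. The average of $\pi(d\cdot f_m)$ over all such $d$ is therefore $\prod_UT_U$. The product over $U$ of the right hand sides of \eqref{signs} is the operator corresponding to the continuous function $\theta^{k_n}$ on $\hat Z$. We conclude that
$$
\inf_{d\in D_m}\varphi(\pi(d\cdot f_m))\leq\varphi\Big(\prod_{U\in\CC_n}T_U\Big)\leq\int\theta^{k_n(\mu)}\,d\nu(\mu).
$$
Letting $n\to\infty$ gives the first inequality by dominated convergence, and the second is clear.
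\end{proof}

To exploit this we make $f_m$ tend to $1$, and arrange that $\varphi$ is almost invariant under conjugation by all of $D_m$. A trace is invariant automatically. For general states we use section \ref{sectraces}. Consider the following conditions on operators on a common Hilbert space.
\begin{itemize}
\item[(A)] For each $m\in\N$, $\pi_m$ is a unitary representation of $G_m$, and all $\pi_m$ have the same restriction $\pi$ to $Z$.
\item[(B)] The sequence $(\pi_m(f_m))_{m\in\N}$ is multipliable.
\item[(C)] For each $m$, involutions $s_{m,1},s_{m,2},s_{m,3}$ control $\pi_m(d)$ for every $d\in D_m$, by means of families $(y_{m,d,g})_{g\in\Lambda}$. For each $j$ the sequence $(s_{m,j})_{m\in\N}$ is multipliable.
\end{itemize}
We define three sets of relations. The set $\RR_\kf$ asks only for a unitary representation $\pi_1$ of $G_1$, whose restriction to $Z$ we again call $\pi$. The set $\RR_\kt$ consists of (A) and (B), and $\RR_\kh$ consists of (A), (B) and (C). By the remarks in section \ref{seclinear}, each $\RR_\kappa$ is a homogeneous linear system together with countably many conjugacy relations. Its variables include one variable $\pi(z)$ for each $z\in Z$, and in the case of $\RR_\kh$ they include all the $s_{m,j}$ and $y_{m,d,g}$.

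\begin{prop} \label{finitesupport}
Let $\kappa\in\{\kf,\kt,\kh\}$.
\begin{itemize}
\item[(a)] For each $\omega\in\Omega$ there is a solution of $\RR_\kappa$ of kind $\kappa$ with $\pi(z)=(-1)^{z(\omega)}$ for all $z\in Z$.
\item[(b)] The von Neumann algebra generated by any solution of $\RR_\kappa$ of kind $\kappa$ has a normal state whose spectral measure is concentrated on $\{k<\infty\}$.
\item[(c)] In every solution of $\RR_\kappa$ of kind $\kappa^-$ we have $\pi(z)=1$ for all $z\in Z$.
\end{itemize}
\end{prop}

\begin{proof}
Given $\omega$, define a representation $\rho_m$ of $G_m$ on $\ell^2(A_m)$ as follows. An element $f\in L_m$ acts as multiplication by $a\mapsto(-1)^{f(\omega,a)}$, and $d\in D_m$ acts as translation by $d(\omega)$. Then $\rho_m(z)=(-1)^{z(\omega)}$ for $z\in Z$, and $\frac12(1-\rho_m(f_m))$ is the projection onto $\mathbb{C}\delta_0$. We treat the three kinds in turn.

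\emph{The kind $\kf$.} For (a) take $\pi_1=\rho_1$. Next let $\pi_1$ be any representation of $G_1$ on a finite dimensional space $\HH$, and let $\KK\neq0$ be a joint eigenspace of $\pi(Z)$, with character $z\mapsto(-1)^{\mu(z)}$. It is invariant under $G_1$. Let $U_1,\dots,U_r$ be the cylinders in $\CC_n$ with $\mu(1_{U_i})=1$. Put $x_i=\pi_1(1_{U_i\times\{0\}})$, and let $d_i\in D_1$ be the characteristic function of $U_i$. Then $\pi_1(d_i)$ commutes with $x_l$ for $l\neq i$, while
\begin{equation} \label{commutator}
\pi_1(d_i)\,x_i\,\pi_1(d_i)=x_i\,\pi(1_{U_i}).
\end{equation}
So $\pi_1(d_i)$ anticommutes with $x_i$ on $\KK$. It follows that the $2^r$ joint eigenspaces of $x_1,\dots,x_r$ in $\KK$ all have the same dimension. As $n$ was arbitrary, $2^{k(\mu)}\leq\dim\HH$. This proves (b) for any state, and it proves (c) on taking $\dim\HH=1$.

\emph{The kind $\kt$.} Let $N$ be the infinite tensor product of the matrix algebras $B(\ell^2(A_m))$ with respect to their normalised traces, acting on $L^2(N)$. Let $\pi_m$ be $\rho_m$ placed in the $m$-th factor. If $\xi\in L^2(N)$ comes from a finite tensor product, then $\|\pi_m(f_m)\xi-\xi\|^2=4\cdot2^{-m}\|\xi\|^2$ for large $m$. Thus (B) holds by Lemma \ref{borelcantelli}, which proves (a).

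For (b) let $\varphi$ be a normal tracial state. Then $\varphi(\pi_m(d\cdot f_m))=\varphi(\pi_m(f_m))$ for all $d\in D_m$, and this tends to $1$ by (B). The spectral measure $\nu$ does not depend on $m$, so Lemma \ref{averaging} gives $\nu(\{k<\infty\})=1$.

In a finite dimensional solution, (B) forces $\pi_m(f_m)=1$ for some $m$. Then $\pi_m(d\cdot f_m)=1$ for all $d$. By the first inequality in Lemma \ref{averaging}, the spectral measure of every state is concentrated on $\{k=0\}=\{0\}$. This proves (c).

\emph{The kind $\kh$.} Let $\eta_m\in\ell^2(A_m)$ be the positive constant function of norm one, and let $q_m$ be the projection onto $\mathbb{C}\eta_m$. Then $\rho_m(d)q_m=q_m$ for all $d\in D_m$. Lemma \ref{dilation} provides involutions $s_{m,j}$ on $\HH_m=\ell^2(A_m)\otimes\ell^2(\Lambda)$ which control all $\rho_m(d)\otimes1$, and which fix the vector $\xi_m=\eta_m\otimes\delta_1$. Let these operators and $\pi_m=\rho_m\otimes1$ act on the $m$-th factor of the infinite tensor product $\bigotimes_m(\HH_m,\xi_m)$. If $\xi$ is an elementary tensor with almost all factors equal to $\xi_m$, then for large $m$ we have
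$$
s_{m,j}\xi=\xi,\qquad\|\pi_m(f_m)\xi-\xi\|^2=4\cdot2^{-m}\|\xi\|^2.
$$
By Lemma \ref{borelcantelli} the sequences in (B) and (C) are multipliable. This proves (a).

For (b) take any solution, and let $\varphi$ be the vector state of a unit vector $\xi$. By (C) we have $s_{m,j}\xi\to\xi$, so Lemma \ref{control}(a) shows that
$$
\epsilon_m=\sup_{d\in D_m}\|\pi_m(d)\xi-\xi\|
$$
tends to zero. For every $d\in D_m$ we have $\varphi(\pi_m(d\cdot f_m))\geq\varphi(\pi_m(f_m))-2\epsilon_m$, and the right hand side tends to $1$ by (B). Lemma \ref{averaging} again gives $\nu(\{k<\infty\})=1$.

In a tracial solution, $\pi_1(d)=1$ for all $d\in D_1$ by Lemma \ref{control}(b). The identity \eqref{commutator} holds for any cylinder in any representation of $G_1$, so $\pi(1_U)=1$ for all cylinders $U$. This proves (c).
\end{proof}

With finite support secured, it remains to prescribe where the points may lie.

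\begin{theorem} \label{subgroups}
Let $\kappa\in\{\kf,\kt,\kh\}$ and let $\Gamma\subset\F^\N$ be an analytic subgroup. There is a linear system $M$ with $\N\subset E$ such that the following holds for every $b\in\F^\N$, extended by zero to $E$.
\begin{itemize}
\item[(a)] $(M,b)$ has a solution of kind $\kappa$ iff $b\in\Gamma$.
\item[(b)] $(M,b)$ has a solution of kind $\kappa^-$ iff $b=0$.
\end{itemize}
\end{theorem}

\begin{proof}
Being analytic, $\Gamma$ is the projection of a $G_\delta$ subset $W$ of $\F^\N\times\{0,1\}^\N$, see \cite[14.3]{Kechris}. We identify this product with $\Omega$ by a homeomorphism. The projection becomes a continuous map $p:\Omega\to\F^\N$ with $p(W)=\Gamma$, and its coordinates $p_n$ belong to $Z$. Write $\Omega\setminus W=\bigcup_{l\in\N}C_l$ with $C_l$ closed, and let $\mathcal{U}_l$ be the set of all cylinders which meet $C_l$. To $\RR_\kappa$ we add the following relations.
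\begin{itemize}
\item[(D)] For each $l$ the family $(\pi(1_U))_{U\in\mathcal{U}_l}$ is multipliable.
\item[(E)] For each $n\in\N$ we have $\pi(p_n)=(-1)^{b_n}$.
\end{itemize}
Let $M$ be obtained by eliminating the conjugacy relations, the equations indexed by $\N$ being those in (E). By Lemma \ref{conjugacy} we may argue with the relations before elimination.

If $b\in\Gamma$, choose $\omega\in W$ with $p(\omega)=b$ and take the solution from Proposition \ref{finitesupport}(a). It satisfies (E). Since $\omega$ lies outside the closed set $C_l$, only finitely many cylinders in $\mathcal{U}_l$ contain $\omega$. So (D) holds as well.

Conversely, suppose that a solution of kind $\kappa$ is given. Let $\varphi$ be a normal state as in Proposition \ref{finitesupport}(b), with spectral measure $\nu$. Fix $l$, and let $P_F$ be the projections associated with the family in (D). By normality,
$$
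\nu(\{\mu\mid\mu(1_U)=1_F(U)\text{ for all }U\in\mathcal{U}_l\})=\varphi(P_F)
$$
for every finite $F\subset\mathcal{U}_l$, and these numbers sum to $1$. Taking (E) into account, we see that $\nu$-almost every $\mu$ has the following three properties: $k(\mu)$ is finite, each $\mathcal{U}_l$ contains only finitely many $U$ with $\mu(1_U)=1$, and $\mu(p_n)=b_n$ for all $n$. Choose one such $\mu$ and write it in the form \eqref{points}. All sufficiently small cylinders $U$ around $\omega_i$ satisfy $\mu(1_U)=1$, so $\omega_i$ lies in none of the sets $C_l$. Hence $\omega_i\in W$, and
$$
b=p(\omega_1)+\dots+p(\omega_k)\in\Gamma.
$$
This proves (a).

If there is a solution of kind $\kappa^-$ then $b=0$ by Proposition \ref{finitesupport}(c) and (E). For $b=0$ we obtain a classical solution by setting all variables of $M$ equal to $1$.
\end{proof}

The hypothesis on $\Gamma$ is also necessary. Indeed, for any linear system $M$, Proposition \ref{dictionary} shows that $(M,b+b')$ has a solution of kind $\kappa$ iff $X(M,b)\cong_\kappa X(M,b')$. By Lemma \ref{analytic}, the right hand sides admitting such a solution form an analytic subgroup.

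\section{The complexity of quantum isomorphism} \label{secmain}

We can now prove the main theorem. What remains is to pass from equivalence relations to cosets of subgroups of $\F^\N$. This is a familiar step in descriptive set theory, compare \cite{Rosendal}.

\begin{theorem} \label{main}
Let $\kappa\in\{\kf,\kt,\kh\}$ and let $R$ be an analytic equivalence relation on the Cantor space $\Omega$. There is a continuous map $\omega\mapsto X_\omega$ from $\Omega$ to $\GG$, with values in the connected graphs of diameter at most four, such that
$$
X_\omega\cong_\kappa X_{\omega'}\iff\omega\mathrel{R}\omega',
\qquad\qquad
X_\omega\cong_{\kappa^-}X_{\omega'}\iff\omega=\omega'.
$$
In particular, quantum isomorphism, tracial quantum isomorphism and finite dimensional quantum isomorphism of countable graphs are complete analytic equivalence relations.
\end{theorem}

\begin{proof}
Enumerate the cylinders as $U_1,U_2,\dots$, and define a continuous map $\iota:\Omega\to\F^\N$ by $\iota(\omega)_n=1_{U_n}(\omega)$. Any point can be separated from finitely many others by a cylinder, so the vectors $\iota(\omega)$ are distinct and linearly independent. Let $\Gamma$ be the linear span of all $\iota(\omega)+\iota(\omega')$ with $\omega\mathrel{R}\omega'$. It is a countable union of continuous images of the cartesian powers of $R$, and hence analytic.

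We claim that $\iota(\omega)+\iota(\omega')\in\Gamma$ only if $\omega\mathrel{R}\omega'$. By linear independence there is a linear functional on the span of $\iota(\Omega)$ which sends $\iota(\sigma)$ to $1$ if $\sigma\mathrel{R}\omega$, and to $0$ otherwise. It vanishes on $\Gamma$, and it vanishes on $\iota(\omega)+\iota(\omega')$ only if $\omega\mathrel{R}\omega'$. This proves the claim.

Let $M$ be the system associated with $\kappa$ and $\Gamma$ in Theorem \ref{subgroups}, and put $X_\omega=X(M,\iota(\omega))$. By Proposition \ref{dictionary}, we have $X_\omega\cong_\kappa X_{\omega'}$ iff $\iota(\omega)+\iota(\omega')\in\Gamma$, and $X_\omega\cong_{\kappa^-}X_{\omega'}$ iff $\iota(\omega)+\iota(\omega')=0$. These are the required equivalences. The last assertion follows with Lemma \ref{analytic}.
\end{proof}

The construction shows a little more. If $\omega\mathrel{R}\omega'$, the quantum isomorphism can be taken of dimension four for $\kappa=\kf$, and inside the hyperfinite $\mathrm{II}_1$ factor for $\kappa=\kt$.

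\begin{cor} \label{noclassification}
Let $\kappa\in\{\kf,\kt,\kh\}$.
\begin{itemize}
\item[(a)] There is a graph whose $\cong_\kappa$-class in $\GG$ is a complete analytic set, and hence not Borel.
\item[(b)] The relation $\cong_\kappa$ is not Borel reducible to the orbit relation of any Borel action of a Polish group. In particular it is not Borel reducible to isomorphism of countable structures.
\item[(c)] The relation $\cong_\kappa$ is bireducible with isomorphism of separable Banach spaces.
\end{itemize}
\end{cor}

\begin{proof}
Let $A\subset\Omega$ be a complete analytic set, and apply Theorem \ref{main} to the union of $A\times A$ and the diagonal. For $\omega_0\in A$ we have $X_\omega\cong_\kappa X_{\omega_0}$ iff $\omega\in A$, which gives (a). Orbits of Borel actions of Polish groups are Borel \cite[15.14]{Kechris}, so (b) follows from (a). Part (c) holds because isomorphism of separable Banach spaces is a complete analytic equivalence relation, by the theorem of Ferenczi, Louveau and Rosendal \cite{FLR}.
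\end{proof}

Any condition on a graph which is built from homomorphism counts, countable Boolean operations and quantifiers over vertices defines a Borel subset of $\GG$. By Corollary \ref{noclassification}(a), no such condition describes quantum isomorphism to a given graph in general, even if the condition is allowed to depend on that graph. On the other hand, the criterion of Rollier and Vaes \cite{RV} for connected locally finite graphs is of this form. So vertices of infinite degree cannot be avoided in connected examples for $\kappa=\kh$.

One can also realise each analytic equivalence relation by an axiomatisable class of graphs. This is the analogue for equivalence relations of invariant universality in the sense of \cite{CMM}.

\begin{prop} \label{invariant}
Let $\kappa\in\{\kf,\kt,\kh\}$ and let $R$ be an analytic equivalence relation on $\Omega$. There is a sentence of $L_{\omega_1\omega}$ such that the restriction of $\cong_\kappa$ to its models in $\GG$ is bireducible with $R$.
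\end{prop}

\begin{proof}
The graphs $X_\omega=X(M,\iota(\omega))$ in Theorem \ref{main} are pairwise non-isomorphic. By Proposition \ref{dictionary}, their automorphisms fix the frame and are given by
$$
(v,i)\mapsto(v,i+1_T(v)),\qquad(e,F)\mapsto(e,F\triangle(T\cap S_e)),
$$
where $T=\{v\mid x_v=-1\}$ for a classical solution $(x_v)$ of $(M,0)$. These maps commute with the renaming of vertices in section \ref{secgraphs}. Hence all $X_\omega$ have the same automorphism group $K$, a closed subgroup of $\Sym(\N)$. The map $(gK,\omega)\mapsto g\cdot X_\omega$ from the Polish space $\Sym(\N)/K\times\Omega$ to $\GG$ is therefore continuous and injective. By the Lusin--Souslin theorem \cite[15.1]{Kechris} its image is Borel and its inverse is a Borel map. Thus $\omega\mapsto X_\omega$ and $g\cdot X_\omega\mapsto\omega$ are Borel reductions in both directions. The image is invariant under isomorphism, so it is the set of models of a sentence of $L_{\omega_1\omega}$ by the theorem of Lopez-Escobar \cite[16.8]{Kechris}.
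\end{proof}

For instance, call two binary relations on $\N$ equivalent if they are isomorphic or if neither is a well-ordering. This analytic equivalence relation has exactly $\aleph_1$ classes. So there is a sentence of $L_{\omega_1\omega}$ with exactly $\aleph_1$ countably infinite models up to quantum isomorphism, whatever the size of the continuum. For classical isomorphism, the infinitary form of Vaught's conjecture asserts that there is no such sentence when the continuum hypothesis fails.

\section{Quantum symmetry} \label{secaut}

In this last section we turn to quantum automorphisms. If a finite graph $X$ has quantum symmetry then this is witnessed by a tracial quantum automorphism, since the Haar state of $\Qut(X)$ is a trace which is faithful on the algebra generated by the entries of the fundamental magic unitary. We show that for countable graphs all tracial quantum automorphisms can be trivial in the presence of quantum symmetry. In particular the discrete quantum group $\Qut_\delta(X)$ of \cite{Voigt} is trivial for these graphs.

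A \emph{tree} is a set $T$ of finite sequences in $\N$ which is closed under taking initial segments. The trees form a compact space in the product topology, and those with an infinite branch form a complete analytic set \cite[27.1]{Kechris}.

\begin{theorem} \label{symmetry}
There is a continuous map $T\mapsto X_T$ from trees to connected graphs in $\GG$ with the following properties.
\begin{itemize}
\item[(a)] Every tracial quantum automorphism of $X_T$ is trivial.
\item[(b)] If $T$ has no infinite branch, every quantum automorphism of $X_T$ is trivial.
\item[(c)] If $T$ has an infinite branch, $X_T$ has quantum symmetry.
\end{itemize}
In particular, the graphs with quantum symmetry form a complete analytic subset of $\GG$.
\end{theorem}

\begin{proof}
Let $V_0$ be the set of variables of the system $M_0$ from section \ref{sectraces}, and let $o\in V_0$ be the variable which is controlled. For each $n\geq0$, $t\in\N^n$ and $w\in V_0^n$ take a copy of $M_0$, with variables $x_{t,w,v}$ for $v\in V_0$. Connect these copies by the equations
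\begin{equation} \label{linking}
x_{t,w,v}=\prod_{i\in\N}x_{ti,wv,o},
\end{equation}
where $ti$ and $wv$ denote concatenation. Add a variable $x_*$ with the equation $x_*=1$. Finally, for each triple $(t,w,v)$ add an equation which reads $x_{t,w,v}=1$ if $t\notin T$, and $x_*=1$ if $t\in T$. Call the resulting system $M_T$ and put $X_T=X(M_T,0)$. Each equation of the last sort contributes a single vertex. So the vertex set does not depend on $T$, and $T\mapsto X_T$ is continuous. By Proposition \ref{dictionary} it suffices to examine the solutions of $(M_T,0)$.

In a tracial solution all $x_{t,w,o}$ are equal to $1$ by Lemma \ref{control}(b). Then all variables are equal to $1$ by \eqref{linking}, which proves (a).

If $x_{t,w,v}\neq1$ in some solution, then $t\in T$, and by \eqref{linking} there is an $i$ with $x_{ti,wv,o}\neq1$. Iterating this produces an infinite branch of $T$, which proves (b).

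Suppose now that $T$ has an infinite branch, with initial segments $t_0,t_1,t_2,\dots$, where $t_n$ has length $n$. Let $\KK=\ell^2(\Lambda)\otimes\mathbb{C}^2$. Given an involution $x$ on a Hilbert space $\HH$, Lemma \ref{dilation} with $q=0$ and Lemma \ref{conjugacy} provide a solution of $(M_0,0)$ on $\HH\otimes\KK$ in which
$$
x_o=x\otimes1,\qquad s_j=1\otimes\lambda(a_j)\otimes1.
$$
We use this recursively to solve the copy indexed by $(t_n,w)$ on $\KK^{\otimes(n+1)}$, for all $w\in V_0^n$. For $n=0$ we start from $\HH=\mathbb{C}$ and $x=1$. For the copy indexed by $(t_{n+1},wv)$ we take $\HH=\KK^{\otimes(n+1)}$ and $x=x_{t_n,w,v}$. Let all these operators act on the initial factors of an infinite tensor product of copies of $\KK$, and set all remaining variables equal to $1$. Then every copy of $M_0$ is solved, and the variables with $t\notin T$ are trivial. In \eqref{linking}, either $t$ lies off the branch and all terms equal $1$, or one factor on the right equals the left hand side and the others equal $1$. So we have a solution of $(M_T,0)$. The operators $s_1$ and $s_2$ in the first copy do not commute, which proves (c).

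Finally, the set of graphs with quantum symmetry is analytic by the argument of Lemma \ref{analytic}. Indeed, the existence of two noncommuting entries is a Borel condition, and it survives restriction to a suitable cyclic subspace. Completeness follows from (b) and (c).
\end{proof}

All graphs constructed in this paper contain a rigid frame, and we have not determined whether the same complexity occurs among highly symmetric graphs.

\begin{question}
Is quantum isomorphism of countable vertex-transitive graphs a complete analytic equivalence relation?
\end{question}

\end{document}
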